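\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\emph{Proof.} }{\hfill$\Box$\medskip}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\sT}{\mathsf T}
\newcommand{\hd}{|\partial_t|^{1/2}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A critical exponent for the weak stability of\\ nonhomogeneous non-Newtonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

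\begin{abstract}
For incompressible power-law fluids of constant density, limits of weak solutions are weak solutions whenever $p>2d/(d+2)$. We show that this is false when the density varies. For every $1<p<3/2$ we construct Lipschitz solutions with bounded energy and dissipation, and with densities between two positive constants, whose limit is smooth and violates the momentum equation. The forces are bounded in the natural dual space and converge strongly in it away from a single point, while the stress defect appears at a positive distance from that point. Conversely, we prove weak stability for $p>3d/(d+2)$, for every density ratio and for monotone stresses depending on position, density and temperature. Thus $3/2$ is the critical exponent in the plane. As a consequence, the three-dimensional heat-conducting problem has weak solutions, with a temperature inequality and conservation of total energy, for $p>9/5$.\\
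{\bf Subclass:} 35Q35, 76A05, 76D03, 35D30
\end{abstract}

\section{Introduction and formulation of the problem}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain and $Q=(0,T)\times\Omega$. The density $\vr$, velocity $u$, pressure $P$ and temperature $\theta$ of an incompressible heat-conducting fluid satisfy
\begin{equation}\label{PP}
\begin{aligned}
\partial_t\vr+\Div(\vr u)=0,\qquad \Div u&=0&&\text{in }Q,\\
\partial_t(\vr u)+\Div(\vr u\otimes u)-\Div S(x,\vr,\theta,Du)+\nabla P&=\Div F&&\text{in }Q,\\
\partial_t(\vr\theta)+\Div(\vr\theta u)-\Div(\kappa_0(\vr,\theta)\nabla\theta)&=S:Du&&\text{in }Q,\\
u=0,\qquad \nabla\theta\cdot n&=0&&\text{on }(0,T)\times\partial\Omega .
\end{aligned}
\end{equation}
Here $Du$ is the symmetric gradient and $\Div F$ is the external force. We impose three conditions on the symmetric tensor $S$, with $1<p<\infty$ and $\nu\ge0$.
\begin{description}
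\item[S1.] $S(x,\vr,\theta,K)$ is measurable in $x$ and continuous in $(\vr,\theta,K)\in(0,\infty)^2\times\R^{d\times d}_{\rm sym}$.
\item[S2.] $S:K\ge c(\nu+|K|)^{p-2}|K|^2$ and $|S|\le C(\nu+|K|)^{p-2}|K|$.
\item[S3.] $K\mapsto S(x,\vr,\theta,K)$ is monotone.
\end{description}
The basic examples are the power law ($\nu=0$) and the Carreau law ($\nu>0$),
\begin{equation}\label{law}
S(K)=(\nu+|K|^2)^{(p-2)/2}K .
\end{equation}

The large-data theory of \eqref{PP} rests on weak sequential stability: the energy bounds must suffice to pass to the limit in the nonlinear stress. For constant density this is well understood. Ladyzhenskaya's theory \cite{La} covers $p\ge(3d+2)/(d+2)$, where $u$ is an admissible test function. Wolf \cite{Wo} reached $p>2(d+1)/(d+2)$. Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} reached $p>2d/(d+2)$ by Lipschitz truncation; see also \cite{BDS}. This is the whole range in which the convective term is compact, and below it convex integration applies \cite{BMS}.

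For variable density the Newtonian theory is presented in \cite{Li}. Power-law fluids were treated in \cite{FR}; see also \cite{ZP}. For the full three-dimensional system \eqref{PP}, existence was proved by Frehse, M\'alek and R\r{u}\v{z}i\v{c}ka \cite{FMR}, and under Musielak--Orlicz growth by Matejczyk and Wr\'oblewska-Kami\'nska \cite{MW}. Both papers require $p\ge11/5$, which excludes all shear-thinning fluids. Smaller exponents were reached in \cite{AB} for a diffuse interface model, in which the density has Sobolev regularity.

The density and the velocity remain compact for all $p>2d/(d+2)$. One might therefore expect that a suitable truncation method extends the constant-density theory to \eqref{PP}. Our main result, Theorem \ref{main}, shows that the stability property given by those methods is false for $p<3/2$, already for the law \eqref{law}. The counterexample has three parts.
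\begin{enumerate}
\item An elliptical vortex of size $\ell$ and vorticity $\omega=\ell^{-2/p}$ has dissipation of order one. Its Reynolds number $\omega^3\ell^4$ tends to infinity as $\ell\to0$ exactly when $p<3/2$.
\item The vortex is placed at the tip of a region where the density depends only on the polar angle. Its oscillating pressure field then decays very slowly and shakes the whole fluid.
\item Far from the vortex, this shaking acts on density layers of vanishing amplitude. It produces oscillations of $Du$ of order one, which change the mean stress.
\end{enumerate}
The ingredients have classical sources. The vortex is Kirchhoff's ellipse in a uniform strain \cite{Ki}. Slow decay caused by angular coefficients is the mechanism of the examples in \cite{Me,PS}. The effect of pulsations on the mean stress is known in rheology \cite{BTW}. To our knowledge, the resulting loss of compactness is new.

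In the opposite direction, Theorem \ref{stab} gives stability for $p>3d/(d+2)$, which equals $3/2$ in the plane. The key step is to derive half a time derivative of $u$ from the energy inequality. We then split the time derivative between solution and test function, as in \cite{Ka}. The test functions are obtained by truncating and projecting, as in \cite{FMP}, with the parabolic scaling of \cite{KL,DRW}.

Section \ref{pre} collects the tools and Section \ref{res} states the results. The counterexample is constructed in Section \ref{ce}. Stability and existence are proved in Section \ref{pos}.

\section{Preliminaries}\label{pre}

\subsection{Used notation}
We write $\|\cdot\|_q$ for Lebesgue norms and $q'=q/(q-1)$. The space $\mathcal V$ consists of the smooth solenoidal fields with compact support in $\Omega$, and $W^{1,q}_{0,\rm div}$ is its closure in $W^{1,q}$. Such fields are extended by zero outside $\Omega$. In the plane, $a^\perp=(-a_2,a_1)$, $\nabla^\perp\psi=(\nabla\psi)^\perp$ and $\curl a=\partial_1a_2-\partial_2a_1$, so that $\curl a^\perp=\Div a$. Auxiliary symbols in Sections \ref{ce} and \ref{pos} are local to those sections.

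\subsection{Tools from harmonic analysis}
We use the following facts for exponents in $(1,\infty)$, also in their periodic versions; see \cite{Gr,FS}.
\begin{description}
\item[Littlewood--Paley.] If $\phi\in C_c^\infty(\R)$ has integral zero, then $\|(\sum_k|2^k\phi(2^k\cdot)*f|^2)^{1/2}\|_q\le C\|f\|_q$.
\item[Fefferman--Stein.] The Hardy--Littlewood maximal operator is bounded on $L^q(\ell^2)$.
\item[Marcinkiewicz.] A continuous symbol with $|\xi^\alpha\partial^\alpha m(\xi)|\le C_\alpha$ off the coordinate hyperplanes defines a bounded operator on $L^q$.
\item[Coifman--Meyer.] A bilinear symbol that is smooth and homogeneous of degree zero on $\R^2\setminus\{0\}$ defines a bounded map $L^{q_1}\times L^{q_2}\to L^q$, where $1/q=1/q_1+1/q_2\le1$.
\end{description}

\subsection{Two operators on solenoidal fields}
Fix $p_0\in(\frac{3d}{d+2},2)$, and put $N(a)=\|\nabla a\|_{p_0}$ and $\varsigma=1+\frac d2-\frac d{p_0}$.

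\begin{lemma}\label{moll}
For $0<\ell\le\ell_0$ there are linear maps $J=J_\ell:W^{1,p_0}_{0,\rm div}\to\mathcal V$ such that $|\nabla Ja|$ is bounded by a constant times the maximal function of $|a|+|\nabla a|$, and
\[
\|a-Ja\|_2\le C\ell^{\varsigma}N(a),\quad \|\nabla Ja\|_\infty\le C\ell^{-d/p_0}N(a),\quad
\big\||Jb|\,|\nabla Ja|\big\|_2\le C\ell^{\varsigma-d/p_0}N(a)N(b).
\]
\end{lemma}
\begin{proof}
Extend the outer normal to a smooth compactly supported field $n$, and let $\Theta={\rm id}+C_0\ell n$ with $C_0$ large. The field $({\rm adj}\nabla\Theta)\,a\circ\Theta$ is solenoidal and vanishes within distance $2\ell$ of $\R^d\setminus\Omega$. Let $Ja$ be its mollification at scale $\ell$. The maximal bound is immediate, and
\[
\|a-Ja\|_{p_0}\le C\ell N(a),\qquad \|Ja\|_{p_0^*}\le CN(a),\qquad \|\nabla Ja\|_q\le C\ell^{d/q-d/p_0}N(a)\quad(q\ge p_0),
\]
where $p_0^*$ is the Sobolev exponent. Interpolation gives the first estimate. The choices $q=\infty$ and $1/q=1/2-1/p_0^*$ give the other two.
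\end{proof}

\begin{lemma}\label{retr}
Regard $\overline\Omega$ as a subset of a large torus $\T^d$. There is a linear map $\mathcal R$ from solenoidal fields on $\T^d$ to solenoidal fields on $\Omega$ that is bounded $L^q\to L^q$ and $W^{1,q}\to W^{1,q}_{0,\rm div}$ for all $1<q<\infty$, and is the identity on $W^{1,q}_{0,\rm div}$.
\end{lemma}
\begin{proof}
Identify solenoidal fields with closed $(d-1)$-forms. In normal coordinates $(y,s)$ near $\partial\Omega$, let $\sigma_k(y,s)=(y,-ks)$. The form $e=3\sigma_1^*b-2\sigma_2^*b$ is closed in an inner collar and depends only on the values of $b$ outside $\Omega$. All its components agree with those of $b$ on $\partial\Omega$, because $3-2=-3+4=1$. Let $\chi$ be a cut-off in the collar, equal to one near $\partial\Omega$. Then $\int_\Omega\nabla\chi\cdot e=\int_{\partial\Omega}b\cdot n=0$. Put $\mathcal Rb=b-\chi e+{\rm Bog}(\nabla\chi\cdot e)$, where ${\rm Bog}:L^q_0\to W_0^{1,q}$ is Bogovski\u{\i}'s right inverse of the divergence.
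\end{proof}

\section{Main results}\label{res}

\begin{definition}\label{sol}
Let $F\in L^{p'}(Q)$ and let $\theta>0$ be measurable. Consider a pair $(\vr,u)$ with $0<\vr_*\le\vr\le\vr^*$ and $u\in L^\infty(0,T;L^2)\cap L^p(0,T;W^{1,p}_{0,\rm div})$. It is a \emph{finite energy solution} if the continuity equation holds in $\mathcal D'((0,T)\times\R^d)$ and, with $G=S(x,\vr,\theta,Du)+F$,
\begin{align}
&\int_Q\vr u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)=\int_QG:\nabla\varphi&&\text{for all }\varphi\in C_c^\infty((0,T);\mathcal V),\label{mom}\\
&\frac12\int_\Omega\vr|u|^2(t)+\int_s^t\!\!\int_\Omega G:\nabla u\le\frac12\int_\Omega\vr|u|^2(s)&&\text{for a.a. }s\text{ and a.a. }t>s.\label{en}
\end{align}
\end{definition}

\begin{definition}\label{adm}
A sequence of finite energy solutions $(\vr_n,u_n)$, with data $(\theta_n,F_n)$, is \emph{admissible} if
\begin{itemize}
\item $\vr_*$ and $\vr^*$ are independent of $n$,
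\item $u_n$ is bounded in $L^\infty(0,T;L^2)\cap L^p(0,T;W^{1,p})$ and $F_n$ is bounded in $L^{p'}(Q)$,
\item $(\vr_n,u_n,\theta_n,F_n)\to(\vr,u,\theta,F)$ a.e. in $Q$, with $\theta>0$.
\end{itemize}
The problem is \emph{weakly stable} if the limit of every admissible sequence satisfies \eqref{mom}.
\end{definition}

For constant density and the law \eqref{law}, the arguments of \cite{DRW,BDS} give this property for all $p>2d/(d+2)$. Indeed, $F_n-F\to0$ in $L^q(Q)$ for $q<p'$, so this term is handled together with the convective term.

\begin{theorem}\label{main}
Let $1<p<3/2$, let $S$ be given by \eqref{law}, and let $\Omega=B$ be the unit disc. There are $\vr_*>0$, a steady field $\bar u\in\mathcal V$, a steady tensor $F\in C_c(B)$, and Lipschitz finite energy solutions $(\vr_n,u_n)$ with forces $\Div F_n$ and with equality in \eqref{en}, such that:
\begin{enumerate}
\item[(i)] $\vr_*\le\vr_n\le2$, and $\vr_n\to1$ uniformly outside every neighbourhood of $x=0$;
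\item[(ii)] $u_n$ is bounded in $L^\infty(0,T;W^{1,p}_{0,\rm div})$, and $u_n\to\bar u$ in $C([0,T];L^2)$;
\item[(iii)] $F_n$ is bounded in $L^\infty(0,T;L^{p'}(B))$, and $F_n\to F$ in $L^\infty(0,T;L^{p'}(B\setminus B_\eta))$ for every $\eta>0$, hence also in $L^\infty(0,T;L^q(B))$ for every $q<p'$;
\item[(iv)] the limit $(1,\bar u)$ does not satisfy \eqref{mom} with the force $\Div F$.
\end{enumerate}
Thus the problem is not weakly stable. The same fields, taken independent of $x_3$, show that it is not weakly stable in the three-dimensional periodic pipe $B\times(\R/\mathbb Z)$.
\end{theorem}

\begin{theorem}\label{stab}
Let $S$ satisfy {\bf S1--S3} with $p>3d/(d+2)$. Then the problem is weakly stable, whatever the ratio $\vr^*/\vr_*$.
\end{theorem}

\begin{corollary}\label{ex}
Let $d=3$ and $9/5<p<11/5$, and let $S$ satisfy {\bf S1--S3}. Let $\kappa_0$ be continuous, with $c\theta^\beta\le\kappa_0\le C\theta^\beta$ and $\beta>-\frac{3p-5}{3p-3}$. Assume that $0<\vr_*\le\vr_0\le\vr^*$, that $u_0$ lies in the $L^2$-closure of $\mathcal V$, that $0<\theta_*\le\theta_0\in L^1$, and that $f\in L^{p'}(Q)$.

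Then there are a temperature $\theta\in L^\infty(0,T;L^1)$, $\theta\ge\theta_*$, and a finite energy solution with force $\vr f$ and initial data $(\vr_0,u_0)$, such that $\theta u$ and $\kappa_0\nabla\theta$ are integrable and
\[
\int_Q\big(-\vr\theta(\partial_th+u\cdot\nabla h)+\kappa_0\nabla\theta\cdot\nabla h\big)\ge\int_Qh\,S:Du+\int_\Omega\vr_0\theta_0h(0)
\]
for all $0\le h\in C_c^\infty([0,T)\times\overline\Omega)$. Moreover, for a.a. $t$,
\[
\int_\Omega\vr\big(\tfrac12|u|^2+\theta\big)(t)=\int_\Omega\vr_0\big(\tfrac12|u_0|^2+\theta_0\big)+\int_0^t\!\!\int_\Omega\vr f\cdot u .
\]
\end{corollary}

Theorem \ref{main} is a statement about compactness and does not assert non-existence. Its forces concentrate at the origin in the norm of $L^{p'}$, and we do not decide stability under strong convergence in that norm. Nor do we decide stability for $p=3/2$ when $d=2$, or for $3/2\le p\le9/5$ when $d=3$.

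\section{Proof of Theorem \ref{main}}\label{ce}

We construct time-periodic solutions depending on a parameter $\ell\to0$. Constants are independent of $\ell$. Polar coordinates are denoted by $(r,\phi)$, and $\sT=e_r\otimes e_\phi+e_\phi\otimes e_r$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

\subsection{Choice of the scales}
Let $\kappa=1/(2p')<1/6$. Define $\omega$ and $\ve$ by
\[
\omega=\ell^{-2/p},\qquad \omega^3\ell^4=\ve^{-4-2\kappa}.
\]
Since $1<p<3/2$, we have $\ve=\ell^{e_0}$ with $0<e_0<1/2$. Put
\[
L=\frac\ell\ve,\qquad R=\frac1{|\log\ell|},\qquad \Psi=\frac{\omega\ell^4}{L^2}=\omega^{-1/2}\ve^{-\kappa},\qquad \lambda=\omega^{-1/2}\ve^{\kappa/4}.
\]
The vortex will have size $\ell$, and the angular density will occupy $L<r<R$. The stream function there will be at most of order $\Psi$, and the distant layers will have thickness $\lambda$. From $\omega^{-1/2}\le\ve$ we obtain $\omega^{-1}\le\lambda\le\min\{\ve,\Psi\}$, and
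\begin{equation}\label{small}
\Psi,\qquad\omega\lambda^2,\qquad\frac{\Psi^2}\lambda,\qquad\frac\Psi{\omega\lambda},\qquad\omega\Psi\lambda^{1+1/p'},\qquad\Psi^2L^{-2/p}=\ve^{2/p-2\kappa}\qquad\text{all tend to }0 .
\end{equation}
Note also that $\Psi=\omega\ve^4L^2$. We write $f=\cO(M)$ if $|\partial_t^j\nabla^kf|\le C_{jk}M\omega^j(r+L)^{-k}$ for all $j,k\ge0$.

A force $h$ is called \emph{negligible}, written $h\equiv0$, if $h=\nabla P+\Div N$ with $N\to0$ in $L^\infty(\R;L^{p'}(B))$. There are three cases that we use.
\begin{description}
\item[N1.] $\sup_t\|h\|_s\to0$, where $1/s=1/2+1/p'$. This follows from the Sobolev inequality. By \eqref{small}, it covers $|h|\le C\Psi^2(r+L)^{-3}$.
\item[N2.] $|h|\le C\omega\Psi$ and $h$ is supported in $\{r\ge1-2\lambda\}$. This follows from Hardy's inequality and \eqref{small}.
\item[N3.] $h=h_0(t,x,r/\lambda)$, where $h_0(t,x,y)$ is supported in $\frac12\le r\le\frac34$, is $2\pi$-periodic with mean zero in $y$, and $\lambda(|h_0|+|\nabla_xh_0|)\to0$ uniformly. Indeed, let $h_1$ be the primitive of $h_0$ in $y$ with $h_1|_{y=0}=0$. Then $h-\lambda\Div(h_1(t,x,r/\lambda)\otimes e_r)\to0$ uniformly.
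\end{description}

\subsection{The angular density}
Let $m(\phi)$ be smooth, even and $\pi/4$-periodic, with $\vr_*\le m\le1$. Require that $m=\vr_*$ for $|\phi|\le\pi/16$ and $m=1$ for $|\phi-\pi/8|\le\pi/32$. Let $\alpha^2$, with $\alpha>0$, be the first Dirichlet eigenvalue of $-(mg')'=\alpha^2mg$ on $(0,\pi/2)$. Its positive eigenfunction $g_1$ is comparable to $\sin2\phi$. A test function equal to one on $[\pi/16,7\pi/16]$ gives $\alpha^2\le C\vr_*$ with an absolute constant. Fix $\vr_*$ so small that $\alpha<\kappa e_0/4$. Then, for small $\ell$,
\begin{equation}\label{al}
L^\alpha R^2\ge\ve^{\kappa/2}.
\end{equation}
Set
\[
\vr^c=1+\chi(r/L)\big(1-\chi(2r/R)\big)(m(\phi)-1),\qquad \cA\psi=\Div(\vr^c\nabla\psi)=\curl(\vr^c\nabla^\perp\psi).
\]
Then $\vr^c=\cO(1)$, and $\vr^c=1$ outside $\{L<r<R\}$. We denote by $\cA^{-1}$ the inverse with zero boundary values on $\partial B$.

\begin{lemma}\label{ell}
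We have $\cA^{-1}g=\cO(1)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $g=\cO(L^{-2})$ is supported in $\{r\le L\}$ and $\int g=0$;
\item[(b)] $g=\cO(1)$ is supported in $\{\frac12\le r\le\frac34\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By rescaled Schauder estimates it suffices to bound $\psi=\cA^{-1}g$ in $L^\infty$. In both cases the Poincar\'e inequality gives $\|\nabla\psi\|_2\le C$.

In case (a), local estimates bound the oscillation of $\psi$ on $\{r\le2L\}$. Moreover, $\psi$ vanishes somewhere on $r=2L$. Otherwise Hopf's lemma would give a nonzero flux through $\partial B$, contrary to $\int g=0$. The maximum principle now bounds $\psi$ on $\{r\ge 2L\}$.

In case (b), local estimates bound $\psi$ on $\{r\ge1/4\}$, and the maximum principle does so on the rest of $B$.
\end{proof}

Let $\Phi=\Phi_0-\cA^{-1}(\mathbf 1_{\{r>L/4\}}\Delta\Phi_0)$, where $\Phi_0=(1-\chi(2r/L))r^{-2}e^{2i\phi}$. Thus $\cA\Phi=0$ away from the origin and $\Phi=0$ on $\partial B$. This is the field of a quadrupole.

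\begin{lemma}\label{quad}
The function $H=\Phi-r^{-2}e^{2i\phi}$ is $\cO(L^{-2})$. Its Taylor polynomial of degree three at the origin is $b_0L^{-4}r^2e^{2i\phi}$, with $b_0$ real and bounded. There is a number $c_2$ with $cL^{\alpha-2}R^2\le c_2\le CL^{-2}$ such that
\begin{equation}\label{far}
\Phi=c_2\big[(r^{-2}-r^2)e^{2i\phi}+o(1)\big]\quad\text{in }C^k(\{\tfrac14\le r\le1\})\text{ for every }k .
\end{equation}
\end{lemma}
\begin{proof}
The bound on $H$ follows from Lemma \ref{ell}(a). By symmetry, $\Phi(r,\phi+\pi/4)=i\Phi(r,\phi)$ and $\Phi(r,-\phi)=\overline{\Phi(r,\phi)}$. Hence only the modes $e^{ik\phi}$ with $k\in2+8\mathbb Z$ occur, and their coefficients are real. Since $H$ is harmonic for $r<L$, this gives its Taylor polynomial. For $r>R$ it gives
\[
\Phi=\sum_{k\in2+8\mathbb Z}c_k(r^{-|k|}-r^{|k|})e^{ik\phi},\qquad c_k\in\R .
\]

The function $f={\rm Im}\,\Phi$ is odd across both axes, and it equals $(r^{-2}+O(1))\sin2\phi$ as $r\to0$ for fixed $\ell$. By the maximum principle, $f>0$ in the quadrant $0<\phi<\pi/2$. We make three comparisons in this quadrant.

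First, $f$ dominates the solution on $\{r<3L\}$ with the same singularity and zero boundary values. After rescaling by $L$, that problem is independent of $\ell$. Hopf's lemma therefore gives $f\ge cL^{-2}g_1$ on $r=2L$.

Second, the functions $r^{\pm\alpha}g_1(\phi)$ solve $\cA\psi=0$ for $2L<r<R/2$. Hence in that region
\[
f\ge cL^{\alpha-2}\big(r^{-\alpha}-(R/2)^{-2\alpha}r^\alpha\big)g_1 .
\]
In particular, $f\ge cL^{\alpha-2}g_1$ on $r=R/4$.

Third, the equation on $\{R/4<r<3R\}$ is independent of $\ell$ after rescaling by $R$. Comparison there gives $f\ge cL^{\alpha-2}\sin2\phi$ on $r=2R$. Integration against $\sin2\phi$ yields $c_2\ge cL^{\alpha-2}R^2$. The upper bound for $c_2$ follows from the bound on $H$.

Finally, $|\sin k\phi|\le\frac{|k|}2\sin2\phi$ in the quadrant for even $k$. Since $f>0$ on $r=2R$, it follows that $|c_k|\le C|k|(2R)^{|k|-2}c_2$. This proves \eqref{far}.
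\end{proof}

\subsection{The vortex}
Put
\[
q=\tfrac38\omega\ell^4,\qquad\gamma=-qb_0L^{-4}=O(\omega\ve^4),\qquad\tau=\tfrac29\omega+\tfrac{10}3\gamma .
\]
Let $(y_1,y_2)$ be Cartesian coordinates rotating with angular velocity $\tau$, and let
\[
E_t=\{y_1^2/4+y_2^2<\ell^2\},\qquad\zeta_E=\omega\mathbf 1_{E_t},\qquad\psi_E=\tfrac1{2\pi}\log|\cdot|*\zeta_E .
\]
The classical formulas for the potential of an ellipse give $\psi_E=\omega(y_1^2/6+y_2^2/3)+{\rm const}$ in $E_t$. They also give $|\nabla^k\psi_E|\le C\omega\ell^2(\ell+r)^{-k}$ for $k=1,2$. Define
\[
u_K=\nabla^\perp\big(\psi_E+\gamma(y_1^2-y_2^2)\big).
\]
Our choice of $\tau$ means that $4(\frac\omega6+\gamma-\frac\tau2)=\frac\omega3-\gamma-\frac\tau2$. Thus $u_K-\tau x^\perp$ is tangent to $\partial E_t$, and
\begin{equation}\label{kida}
\partial_t\zeta_E+\Div(\zeta_Eu_K)=0 .
\end{equation}

All functions below have period $\pi/\tau$ in time. We write $\av f$ for the time mean and $\widetilde f=f-\av f$. For functions of mean zero, $\partial_t^{-1}$ is the primitive of mean zero. Note that $\av{\zeta_E}$ and $\av{\psi_E}$ are radial.

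Since $\int_{E_t}(x_1+ix_2)^2dx=\frac{3\pi}2\ell^4e^{2i\tau t}$ and the odd moments vanish, the multipole expansion gives
\[
\widetilde\psi_E=-qr^{-2}\cos2(\phi-\tau t)+\psi_R,\qquad \psi_R=\cO(\ve^2\Psi)\ \text{ on }\{r\ge L/8\}.
\]
The remainder $\psi_R$ has angular mean zero. Let $\psi^0=\cA^{-1}\widetilde\zeta_E$. Apply Lemma \ref{ell}(a) to the function $\psi^0+q\,{\rm Re}(e^{-2i\tau t}\Phi)-(1-\chi(2r/L))\psi_R$, whose image under $\cA$ is supported in $\{L/2\le r\le L\}$. We obtain
\begin{equation}\label{psi0}
\psi^0=\widetilde\psi_E-q\,{\rm Re}(e^{-2i\tau t}H)+\cO(\ve^2\Psi)\quad\text{in }B .
\end{equation}
Set $U=qc_2$ and $\delta=(\lambda\tau U)^{-1}$. By Lemma \ref{quad} and \eqref{al},
\begin{equation}\label{U}
c\ve^{\kappa/2}\Psi\le U\le C\Psi,\qquad\delta\le C\ve^{\kappa/4},\qquad\omega^{-1}\le\delta\lambda=\frac1{\tau U}\le C\ve^\kappa U .
\end{equation}
In particular $\ve^2\Psi=o(U)$. On $\{r\ge1/4\}$ we therefore have
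\begin{equation}\label{shake}
\psi^0=-U\big[(r^{-2}-r^2)\cos2(\phi-\tau t)+o(1)\big],
\end{equation}
where the error tends to zero together with all its derivatives in $x$ and $\tau t$.

\subsection{The density layers}
Choose $b\in C_c^\infty(\frac25,\frac45)$ with $rb'(r)=1$ on $[\frac12,\frac34]$. Let $\bar u=rb(r)e_\phi$. Then $D\bar u=\frac12rb'\sT$, and $\bar u\cdot\nabla\bar u$ is a gradient. For simple shear,
\[
S(\tfrac12\mu\sT)=s(\mu)\sT,\qquad s(\mu)=\tfrac\mu2(\nu+\mu^2/2)^{(p-2)/2},
\]
and $s'>0>s''$ on $(0,\infty)$. For small real $A$, the implicit function theorem gives a smooth function $\Sigma(A)$ with $\Sigma(0)=s(1)$ and
\[
\frac1{2\pi}\int_0^{2\pi}s^{-1}\big(\Sigma(A)+A\sin y\big)\,dy=1 .
\]
Define $W(A,y)$ and $Z(A,y)$, both $2\pi$-periodic with mean zero in $y$, by
\begin{equation}\label{cell}
s(1+\partial_yW)=\Sigma(A)+A\sin y,\qquad\partial_yZ=W .
\end{equation}
They vanish for $A=0$. By Jensen's inequality,
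\begin{equation}\label{jensen}
\Sigma(A)<s(1)\quad\text{for }A\ne0 .
\end{equation}
Fix a sufficiently small nonzero $a\in C_c^\infty(\frac12,\frac34)$. From now on let
\[
A=4a(r)(r^{-3}+r)\sin2(\phi-\tau t),\qquad\sigma=\delta a(r)\cos(r/\lambda),\qquad w=\nabla^\perp\big(\lambda^2Z(A,r/\lambda)\big).
\]
The function $\sigma$ is the density perturbation, and $w$ is the flow that the shaking will induce. We have
\begin{equation}\label{w}
|\partial_t^j\partial_r^k\partial_\phi^iw|\le C\omega^j\lambda^{1-k},\qquad
\partial_tw=\lambda\,\partial_tW\,e_\phi+O(\omega\lambda^2),\qquad Dw=\tfrac12\partial_yW\,\sT+O(\lambda).
\end{equation}
The mean $\av w$ has a radial stream function.

The layers act back on the large-scale flow. To account for this, let $W_1(A)=\frac1{2\pi}\int_0^{2\pi}W(A,y)\cos y\,dy$ and
\begin{equation}\label{k}
\mathbf k=\delta\lambda\,a\,\widetilde{W_1(A)}\,e_\phi-\partial_t^{-1}\Div\big(\widetilde{\Sigma(A)}\,\sT\big),\qquad\psi^1=-\cA^{-1}\curl\mathbf k .
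\end{equation}
By \eqref{U} and Lemma \ref{ell}(b), both $\mathbf k$ and $\psi^1$ are $\cO(\delta\lambda)$.

We need a sharper bound at the origin. Write the quadratic Taylor term of $\psi^1$ as $r^2(a_1\cos2\phi+a_2\sin2\phi)$. Green's identity gives $\int_B\Phi\,\cA\psi^1=-4\pi(a_1+ia_2)$. Hence, by \eqref{far},
\begin{equation}\label{recip}
|\nabla^2\psi^1(t,0)|\le Cc_2\delta\lambda=\frac C{q\tau}\le C\omega^{-2}\ell^{-4}.
\end{equation}

\subsection{Definition of the density and the velocity}
We first cancel the circulation of the vortex. Take a radial function $\zeta_s=\cO(\omega\ve^2)$, supported in $\{L/8\le r\le L/4\}$, with $\int\zeta_s=-\int\zeta_E$. Let $u^c$ be the circular flow with vorticity $\av{\zeta_E}+\zeta_s$. It vanishes for $r\ge L/4$. Put
\[
\zeta'=-\partial_t^{-1}\Div\big(\zeta_s\nabla^\perp(\psi^0+\psi^1)\big),\qquad\psi^2=\cA^{-1}\zeta',\qquad\psi=\psi^0+\psi^1+\psi^2,\qquad v=\nabla^\perp\psi .
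\]
Then $\zeta'=\cO(\ve^2\Psi L^{-2})$, and $\psi^2=\cO(\ve^2\Psi)$ by Lemma \ref{ell}(a). Each $\psi^i$ is even in $x$ and has time mean zero. Moreover, $\psi=\cO(\Psi)$ on $\{r\ge L/8\}$, formula \eqref{shake} holds for $\psi$ as well, and
\begin{equation}\label{curl}
\curl(\vr^cv+\mathbf k)=\widetilde\zeta_E+\zeta' .
\end{equation}

Next we make the continuity equation exact. Let $\chi_0=\cO(1)$ be a radial cut-off, supported in $\{L/4\le r\le\frac9{10}\}$ and equal to one on $\{L/2\le r\le\frac56\}$. Define
\[
\xi=\partial_t^{-1}\big(\nabla^\perp(\chi_0\psi)+\widetilde w\big),\qquad u^b=\bar u+\av w .
\]
For each $t$, let $X(t,\cdot)$ be the time-one map of the frozen field $\xi(t,\cdot)$. It is an area-preserving diffeomorphism of $B$. Set
\begin{align*}
z&=(\partial_tX+u^b\cdot\nabla X)\circ X^{-1}-\partial_t\xi-u^b,\\
\vr&=(\vr^c+\sigma)\circ X^{-1},\\
u&=u^c+\nabla^\perp\big(\chi(\tfrac{1-r}\lambda)\psi\big)+\bar u+w+z .
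\end{align*}
The field $u$ is Lipschitz, solenoidal and compactly supported in $B$.

The displacement satisfies $|\partial_t^j\nabla^k\xi|\le C\Xi\omega^jl^{-k}$, where
\[
(\Xi,l)=\Big(\frac\Psi{\omega(r+L)},\,r+L\Big)\ \text{ for }r\le\tfrac25,\qquad(\Xi,l)=\Big(\frac\Psi\omega,\,\lambda\Big)\ \text{ for }r\ge\tfrac14 .
\]
In both cases $\Xi/l\to0$ uniformly. Rescaling the flow equation by $l$ shows that $X^{\pm1}-{\rm id}\mp\xi$ obeys the same bounds with $\Xi^2/l$ in place of $\Xi$. For $j+k\le1$ this yields
\begin{equation}\label{z}
|\partial_t^j\nabla^kz|\le C\omega^{j-1}\Psi^2\times\begin{cases}(r+L)^{-3-k},&r\le\frac13,\\ \lambda^{-1-k},&r\ge\frac13 .\end{cases}
\end{equation}
To check the terms containing $u^b$, note that $|\nabla^ku^b|\le C\lambda^{1-k}$ for $k\ge1$, and that $u^b\cdot\nabla$ is an angular derivative. By \eqref{w}, the three terms
\[
u^b\circ X^{-1}-u^b,\qquad u^b\cdot\nabla\xi,\qquad u^b\cdot\nabla(X-{\rm id}-\xi)
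\]
are thus at most of order $\Psi/\omega$, $\Psi/\omega$ and $\Psi^2/(\omega\lambda)^2$. Each of these is at most $\Psi^2/(\omega\lambda)$. A time derivative costs a factor $\omega$, and a space derivative costs $\lambda^{-1}$.

On $\{L/2\le r\le\frac56\}$ we have $u=(\partial_tX+u^b\cdot\nabla X)\circ X^{-1}$. Also $u^b\cdot\nabla(\vr^c+\sigma)=0$, and $\vr-1$ is supported in the interior of this annulus. Therefore
\[
\partial_t\vr+u\cdot\nabla\vr=0\quad\text{in }B,
\]
and (i) holds. The preceding estimates also give
\begin{equation}\label{reg}
\begin{aligned}
&|\nabla^ku|\le C\omega\ell^2(\ell+r)^{-1-k}\quad(k=0,1)&&\text{for }r\le\tfrac13,\\
&u=\bar u+O(\Psi),\quad\nabla u=\nabla\bar u+\nabla w+o(1)&&\text{for }\tfrac13\le r\le1-2\lambda,\\
&|u|+\lambda|\nabla u|+\omega^{-1}|\partial_tu|\le C\Psi&&\text{for }r\ge1-2\lambda .
\end{aligned}
\end{equation}
The last line uses $\psi=0$ on $\partial B$. Since $\omega\ell^2=\ell^{2/p'}$ and $(\Psi/\lambda)^p\lambda\le\Psi^2/\lambda\to0$, we obtain (ii).

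\subsection{The momentum equation}
Let $\zeta=\zeta_E+\zeta_s+\zeta'$. We claim that
\begin{equation}\label{m1}
\vr(\partial_tu+u\cdot\nabla u)\equiv\big[\vr^c\partial_tv+\zeta u^\perp\big]+\sigma\partial_tv+(1+\sigma)\partial_tw .
\end{equation}
Subtract the gradient of $\frac12(1-\chi(4r/L))|u|^2$ from the left-hand side, and compare the two sides region by region.
\begin{itemize}
\item For $r<L/4$ they coincide, because $\vr=1$, $u=u^c+v$ and $\curl u=\zeta$.
\item For $L/4\le r\le\frac13$ we have $|u|+r|\nabla u|\le C\Psi/r$ and $|\vr-\vr^c|\le C\Psi/(\omega r^2)$. By \eqref{z}, the difference is $O(\Psi^2r^{-3})$.
\item For $\frac13\le r\le1-2\lambda$ we have $|\vr-1-\sigma|\le C\Psi/(\omega\lambda)$, $|\partial_tu|\le C\omega\Psi$ and $\bar u\cdot\nabla w=O(\lambda)$. By \eqref{small}, \eqref{z} and \eqref{reg}, the difference is $\bar u\cdot\nabla\bar u+o(1)$ uniformly.
\item For $r\ge1-2\lambda$ the difference is $O(\omega\Psi)$.
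\end{itemize}
Now {\bf N1} and {\bf N2} prove \eqref{m1}.

\medskip\noindent\emph{The bracket in \eqref{m1}.} By \eqref{kida}, \eqref{curl} and the definition of $\zeta'$, the field
\[
\partial_t(\vr^cv+\mathbf k)+\zeta_Eu_K^\perp+\zeta_s\big(u^c+\nabla^\perp(\psi^0+\psi^1)\big)^\perp
\]
is curl-free, hence a gradient. Furthermore, $|\zeta_s\nabla\psi^2|+|\zeta'u|\le C\Psi^2L^{-3}$, and these terms are supported in $\{r\le L/4\}$. By {\bf N1},
\begin{equation}\label{m2}
\vr^c\partial_tv+\zeta u^\perp\equiv-\partial_t\mathbf k+\mathbf g,\qquad\mathbf g=\zeta_E(u-u_K)^\perp .
\end{equation}
Near the origin, $u-u_K$ has a smooth even stream function. In \eqref{psi0}, the quadratic part of $-q\,{\rm Re}(e^{-2i\tau t}H)$ is exactly $\gamma(y_1^2-y_2^2)$, which is included in $u_K$. Taylor's formula and \eqref{recip} therefore give, on $E_t$,
\[
|u-u_K|\le C\ell\big(\omega^{-2}\ell^{-4}+\ve^2\Psi L^{-2}\big)=C\ell\omega(\ve^{4+2\kappa}+\ve^6)\le C\omega^{-2}\ell^{-3}.
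\]
Thus $|\mathbf g|\le C\ell^{2/p-3}\mathbf 1_{E_t}$. Let $F^0$ be the gradient of the logarithmic potential of $\mathbf g$. Then
\begin{equation}\label{F0}
\mathbf g=\Div F^0,\qquad|F^0|\le C\ell^{2/p-1}(\ell+r)^{-1}.
\end{equation}

\medskip\noindent\emph{The layer terms in \eqref{m1}.} By \eqref{shake} and $\delta\tau U=\lambda^{-1}$,
\[
\sigma\partial_tv=\lambda^{-1}\cos(r/\lambda)\big(Ae_\phi+A_1e_r+o(1)\big).
\]
Here $A_1$ is bounded in $C^2$, the error tends to zero in $C^1$, and both are supported in ${\rm supp}\,a$. By {\bf N3} the error is negligible, and the radial term is equivalent to $\nabla(A_1\sin(r/\lambda))$. Since $\sT e_r=e_\phi$, another application of {\bf N3} gives
\[
\sigma\partial_tv\equiv\Div\big(A\sin(r/\lambda)\,\sT\big).
\]
Next, $\partial_tw=\nabla^\perp(\lambda^2\partial_tZ)\equiv0$, because $\omega\lambda^2\to0$. By \eqref{w}, {\bf N3} and \eqref{k},
\[
\sigma\partial_tw\equiv\delta\lambda\,a\,\partial_t\big(W_1(A)\big)e_\phi=\partial_t\mathbf k+\Div\big(\widetilde{\Sigma(A)}\,\sT\big).
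\]
Inserting these relations and \eqref{m2} into \eqref{m1}, we arrive at
\begin{equation}\label{m3}
\vr(\partial_tu+u\cdot\nabla u)\equiv\Div\Big(F^0+\big(\widetilde{\Sigma(A)}+A\sin(r/\lambda)\big)\sT\Big).
\end{equation}

\subsection{The limit}
By \eqref{cell}, \eqref{w} and \eqref{reg}, we have uniformly on $\{\frac13\le r\le1-2\lambda\}$
\[
S(Du)=S(D\bar u)+\big(\Sigma(A)-s(1)+A\sin(r/\lambda)\big)\sT+o(1).
\]
On $\{r\ge1-2\lambda\}$ the stress tends to zero in $L^{p'}$, because $|S(K)|\le|K|^{p-1}$. Define
\[
g_0(r)=s(1)-\av{\Sigma(A)},\qquad F=-S(D\bar u)+g_0\sT .
\]
The function $g_0$ is smooth, independent of $\ell$, and supported in $(\frac12,\frac34)$. By \eqref{jensen}, it is nonnegative and not identically zero. It follows from \eqref{m3} that $(\vr,u)$ satisfies the momentum equation with force $\Div F_\ell$, where
\[
F_\ell=F+F^0-\mathbf 1_{\{r<1/3\}}S(Du)+N_\ell,\qquad N_\ell\to0\text{ in }L^\infty(\R;L^{p'}).
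\]
By \eqref{F0} and \eqref{reg}, the two middle terms are bounded in $L^\infty(\R;L^{p'})$. They also tend to zero uniformly away from the origin. This proves (iii). Since $u$ is Lipschitz, it is an admissible test function, so \eqref{en} holds with equality.

Finally, suppose that $(1,\bar u)$ satisfies \eqref{mom} with the force $\Div F$. Then $\Div(g_0\sT)$ is a gradient. This is impossible, because
\[
\int_Bg_0\sT:\nabla\bar u=\int_Bg_0\,rb'=\int_Bg_0>0 .
\]
Choose $\ell_n\to0$ along which the convergences hold almost everywhere. This completes the proof of Theorem \ref{main}.\hfill$\Box$

\section{Proof of Theorem \ref{stab} and Corollary \ref{ex}}\label{pos}

We allow a vanishing regularisation of the stress, which is needed for the corollary. Theorem \ref{stab} follows from the case $\epsilon_n=0$ of the next proposition, since $u_n$ is bounded in $L^m(Q)$ with $m=p(d+2)/d>2$.

\begin{proposition}\label{prop}
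Let $p>3d/(d+2)$. Consider a sequence as in Definition \ref{adm}, but for the stresses $S+\epsilon_n^3|K|K$, where $0\le\epsilon_n\to0$ and $\epsilon_n\nabla u_n$ is bounded in $L^3(Q)$. Put $S_n=S(x,\vr_n,\theta_n,Du_n)$. Then $S_n\rightharpoonup S(x,\vr,\theta,Du)$ in $L^{p'}(Q)$, and
\[
\liminf_{n\to\infty}\int_Qh\,S_n:Du_n\ge\int_Qh\,S(x,\vr,\theta,Du):Du\qquad\text{for }0\le h\in L^\infty(Q).
\]
\end{proposition}

The tensor in \eqref{mom} and \eqref{en} is now $G_n=S_n+F_n+\epsilon_nH_n$, where $H_n=\epsilon_n^2|Du_n|Du_n$. The functions
\[
g_n(t)=1+\|\nabla u_n\|_p^p+\|S_n+F_n\|_{p'}^{p'}+\|\epsilon_n\nabla u_n\|_3^3+\|H_n\|_{3/2}^{3/2}
\]
are bounded in $L^1(0,T)$. Choose $p_0\le p$ in Lemma \ref{moll}. Because $p_0>3d/(d+2)$,
\begin{equation}\label{gam}
\gamma:=\frac{\varsigma p_0}d-\frac12>0 .
\end{equation}

\subsection{Uniform estimates in time}
We drop the index $n$ when no confusion can arise. Let $\Lambda=\Lambda_h(t)=h^{-1}\int_{t-2h}^{t+h}g$, where $h\le1$ and $2h<t<T-h$. Then $\Lambda\ge1$ and $\int\Lambda_h\,dt\le C$.

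\begin{lemma}\label{rel}
There is $s\in(t-2h,t-h)$ with $g(s)\le2\Lambda$ such that
\[
\|u(t')-u(s)\|_2\le Ch^{1/2}\big(\Lambda^{1/2}+h^\gamma\Lambda\big)\qquad\text{for a.a. }t'\in(t-h,t+h).
\]
\end{lemma}
\begin{proof}
Choose $s$ with $g(s)\le2\Lambda$ from which \eqref{en} and the time-integrated equations hold. Put $N_0=\Lambda^{1/p_0}$, so that $N(u(s))\le CN_0$. Define $\ell$ by $\ell^{d/p_0}=N_0h$. Then
\[
N_0\ell^\varsigma=h^{-1}\ell^{1+d/2}=h^{1/2+\gamma}\Lambda^{(d+2)/(2d)}\le h^{1/2+\gamma}\Lambda .
\]
If $\ell>\ell_0$, the claim follows from the energy bound.

Otherwise let $v=J_\ell u(s)$ and $\mathcal E=\frac12\int_\Omega\vr|u-v|^2$. Test the momentum equation with $v$ and the continuity equation with $|v|^2/2$. Together with \eqref{en}, this gives
\[
\mathcal E(t')\le\mathcal E(s)-\int_s^{t'}\!\!\int_\Omega\big(G:\nabla(u-v)+\vr(u\cdot\nabla v)\cdot(u-v)\big).
\]
By Young's inequality, the term containing $G$ is at most $Ch\Lambda$. Lemma \ref{moll} gives $\|\nabla v\|_\infty\le C/h$ and $\|v\cdot\nabla v\|_2\le CN_0\ell^\varsigma/h$. Hence
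\[
\mathcal E(t')\le C(N_0\ell^\varsigma)^2+Ch\Lambda+\frac Ch\int_s^{t'}\mathcal E .
\]
Gronwall's lemma completes the proof.
\end{proof}

Let $P_k$ be convolution in time with $2^k\phi(2^k\cdot)$, where $\phi\in C_c^\infty(-\frac12,\frac12)$ is even and has integral one. Put $\Delta_k=P_k-P_{k-1}$. Then $\Delta_k=2^{-k}\partial_t\Delta_k'$, where the kernel of $\Delta'_k$ is $2^k\phi_1(2^k\cdot)$ with $\phi_1\in C_c^\infty(-1,1)$ odd. The Littlewood--Paley inequality applies to both families.

Fix $\eta\in C_c^\infty(0,T)$ and let $w_n=\eta(u_n-u)$. We regard $w_n$ as a function on $\widehat Q=(\R/2T\mathbb Z)\times\Omega$ that vanishes for $T\le t\le 2T$. It tends to zero in $L^2\cap L^p$.

\begin{lemma}\label{half}
There is $s_0\in(1,2)$ such that $\hd(\eta u)\in L^{s_0}(\widehat Q)$ and
\[
\hd w_n=A_n+B_n,\qquad\|A_n\|_2\le C,\qquad\|B_n\|_{s_0}\to0 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: one frequency.} Choose $\gamma_1\in(0,\gamma)$ with $(1-\gamma_1)(\frac12+\gamma)\ge\frac12+\gamma_1$. For large $k$ let $h=2^{-k}$, and let $J=J_{\ell_k}$ with $\ell_k^{d/p_0}=h^{1-\gamma_1}$. By \eqref{gam}, $\ell_k^\varsigma\le h^{1/2+\gamma_1}$.

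In this step $u$ stands for $u_n$. Fix $t\in{\rm supp}\,\eta$, take $s$ from Lemma \ref{rel}, and put $z=\Delta_ku(t)$ and $v=Ju(s)$. Then $N(z)+N(u(s))\le C\Lambda$. For a.a. $t'$ with $|t'-t|<h$,
\begin{equation}\label{a1}
\|u(t')-v\|_2+\|z\|_2+\|Jz\|_2\le Ch^{1/2}\Lambda .
\end{equation}
Writing $u=(u-v)+v$ and using Lemma \ref{moll}, we obtain for every $b\in W^{1,p_0}_{0,\rm div}$
\begin{equation}\label{a2}
\big\||u(t')|\,|\nabla Jb|\big\|_2\le Ch^{\gamma_1-1/2}\Lambda N(b).
\end{equation}

The function $M(t')=\int_\Omega\vr(t')(u(t')-v)\cdot Jz$ satisfies
\[
M'=\int_\Omega\vr\big[(u\cdot\nabla Jz)\cdot(u-v)-(u\cdot\nabla v)\cdot Jz\big]-\int_\Omega G:\nabla Jz .
\]
By \eqref{a1} and \eqref{a2}, the first integral is $O(h^{\gamma_1}\Lambda^3)$. Consequently,
\[
|\Delta_kM(t)|\le h\,a_k(t)+Ch^{1+\gamma_1}\Lambda^3,\qquad a_k=\int_\Omega|\Delta_k'G|\,|\nabla J_{\ell_k}\Delta_ku| .
\]
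On the other hand, $\Delta_kM(t)$ is the sum of $\int\vr(t)z\cdot Jz$ and the integral in $t'$, against the kernel of $\Delta_k$, of
\[
\int_\Omega(\vr(t')-\vr(t))(u(t')-v)\cdot Jz .
\]
Split $u(t')-v=(u(t')-Ju(t'))+y$, where $y=J(u(t')-u(s))$. The first part contributes $O(h^{1+\gamma_1}\Lambda^2)$. By the continuity equation, the second part equals $\int_t^{t'}\int_\Omega\vr u\cdot\nabla(y\cdot Jz)$, with $y$ held fixed. Since $\|y\|_2\le Ch^{1/2}(\Lambda+N(u(t')))$, estimate \eqref{a2} bounds its contribution by $Ch^{1+\gamma_1}\Lambda^3$. Finally, $\int\vr(t)z\cdot Jz\ge\vr_*\|z\|_2^2-Ch^{1+\gamma_1}\Lambda^2$. Altogether,
\begin{equation}\label{a3}
h^{-1}\|\Delta_ku(t)\|_2^2\le Ca_k(t)+Ch^{\gamma_1}\Lambda^3 .
\end{equation}

\emph{Step 2: summation.} We have $\sum_k\int a_k\,dt\le C$. This follows from the Cauchy--Schwarz inequality in $k$, followed by the H\"older, Fefferman--Stein and Littlewood--Paley inequalities. We use the exponents $(p',p)$ for $S_n+F_n$ and $(\frac32,3)$ for $\epsilon_nH_n$.

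At times where $\Lambda\le h^{-\gamma_1/4}$, the last term of \eqref{a3} is at most $Ch^{\gamma_1/4}$, which is summable in $k$. At the remaining times, Lemma \ref{rel} and the energy bound give
\[
h^{-1/2}\|\Delta_ku_n(t)\|_2\le C\min\{h^{\gamma_1/8}\Lambda,\ h^{-1/2}\}.
\]
For $s_0>1$ close to one, the right-hand side is $O(h^{\gamma_2})$ in $L^{s_0}(dt)$ for some $\gamma_2>0$. Moreover, $\Delta_k(\eta u_n)-\eta\Delta_ku_n=O(h)$ in $L^\infty L^2$. Therefore, for large $k$,
\[
2^{k/2}\Delta_k(\eta u_n)=A_{n,k}+B_{n,k},\qquad\sum_k\|A_{n,k}\|_2^2\le C,\qquad\|B_{n,k}\|_{s_0}\le C2^{-\gamma_2k}.
\]
Taking weak limits gives such a decomposition for $\eta u$, and hence for $w_n$.

\emph{Step 3: reconstruction.} Write $w_n=P_K^2w_n+\sum_{k>K}(P_k+P_{k-1})\Delta_kw_n$. The operators $2^{-k/2}\hd(P_k+P_{k-1})$ are uniformly bounded on $L^{s_0}$, and the sum of the squares of their symbols is bounded. By Plancherel's theorem, the $A$-terms thus contribute to $\hd w_n$ a function bounded in $L^2$. The $B$-terms contribute $O(2^{-\gamma_2K})$ in $L^{s_0}$. For fixed $K$, $\hd P_K^2w_n\to0$ in $L^2$. It remains to let $K=K(n)\to\infty$ slowly enough. The same argument with fixed $K$ treats $\eta u$.
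\end{proof}

\subsection{Integration by parts}
Extend $\vr_n$ evenly and $u_n$ oddly in time, with period $2T$. The continuity equation then holds on $\widehat Q$. For smooth $a,b$ define
\[
\mathcal B_n(a,b)=\int_{\widehat Q}\vr_n(\partial_ta+u_n\cdot\nabla a)\cdot b .
\]
This form is antisymmetric.

Since $p>\frac{3d}{d+2}\ge\frac{2(d+1)}{d+2}$, we have $\frac1m+\frac1p<1$. Fix $r>\max\{3,p\}$ so large that $r'<\min\{p,s_0\}$ and $\frac1m+\frac1p+\frac1r\le1$. Let
\[
\mathcal X=\{a\in L^p_tW^{1,p}_{0,\rm div}:\ \hd a\in L^{r'}\},\qquad\mathcal Y=\{b\in L^r_tW^{1,r}_{0,\rm div}:\ \hd b\in L^r\}.
\]
Smooth solenoidal fields with compact support in space are dense in both spaces. Moreover, $\mathcal Y\subset\mathcal X$, and $\mathcal Y$ embeds compactly in $L^r(\widehat Q)$.

\begin{lemma}\label{form}
The form $\mathcal B_n$ extends to $\mathcal X\times\mathcal Y$. It satisfies $\mathcal B_n(b,b)=0$ for $b\in\mathcal Y$, and
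\[
|\mathcal B_n(a,b)|\le C\big(\|\hd a\|_{r'}\|\hd b\|_r+\|\nabla a\|_p\|b\|_r+\|a\|_p\|\nabla b\|_r\big).
\]
\end{lemma}
\begin{proof}
Let $\vartheta(\tau_1,\tau_2)$ be even, smooth off the origin and homogeneous of degree zero. Take it equal to one near the line $\tau_1+\tau_2=0$ and to zero near the axes. Let $\Pi$ and $\Gamma$ be the bilinear multipliers in time with symbols
\[
\frac{\tau_1(1-\vartheta)}{\tau_1+\tau_2}\qquad\text{and}\qquad\frac{i\tau_1\vartheta}{|\tau_1\tau_2|^{1/2}},
\]
both set to zero at the origin. They are Coifman--Meyer multipliers, and
\[
\partial_ta\cdot b=\partial_t\Pi(a,b)+\Gamma(\hd a,\hd b).
\]
By the continuity equation,
\[
\int\vr_n\partial_t\Pi(a,b)=-\int\vr_nu_n\cdot\big(\Pi(\nabla a,b)+\Pi(a,\nabla b)\big).
\]
The estimate follows because $u_n$ is bounded in $L^m$. The other assertions follow by density.
\end{proof}

By Lemma \ref{half}, $\eta u_n$ and $\eta u$ belong to $\mathcal X$. Test \eqref{mom} with $\eta b$ and use antisymmetry. This gives, first for smooth $b$ and then for all $b\in\mathcal Y$,
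\[
\mathcal B_n(\eta u_n,b)=-\int_Q\eta G_n:\nabla b+\int_Q\eta'\vr_nu_n\cdot b .
\]
Suppose that $\varphi_n\rightharpoonup0$ in $\mathcal Y$. Then $\varphi_n\to0$ in $L^r$. Approximating $\eta u$ in $\mathcal X$ by smooth fields shows that $\mathcal B_n(\eta u,\varphi_n)\to0$. Also $\epsilon_nH_n\to0$ in $L^{3/2}$, and $\mathcal B_n(w_n,\varphi_n)=\mathcal B_n(w_n-\varphi_n,\varphi_n)$. Lemma \ref{form} therefore yields
\begin{equation}\label{key}
\limsup_{n\to\infty}\Big|\int_Q\eta(S_n+F_n):\nabla\varphi_n\Big|\le C\limsup_{n\to\infty}\|\hd(w_n-\varphi_n)\|_{r'}\|\hd\varphi_n\|_r .
\end{equation}

\subsection{Truncation}
The functions $e_n=|\nabla w_n|^p+|A_n|^2$ are bounded in $L^1(\widehat Q)$. Pass to a subsequence such that $(\nabla u_n,e_n)$ generates a Young measure; see \cite{Pe}. For $\lambda\ge1$ put
\[
\varpi(\lambda)=\lim_{n\to\infty}\lambda^p\int_{\widehat Q}\min\Big\{(e_n/\lambda^p)^{r/\max\{p,2\}},\ (e_n/\lambda^p)^{r'/\min\{p,2\}}\Big\}.
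\]
The first exponent is greater than one and the second is less than one. The limit is thus represented by the Young measure, whose first moment is finite. By dominated convergence, $\varpi(\lambda)\to0$ as $\lambda\to\infty$.

Fix $\lambda$ and put $\mu=\lambda^{1-p/2}$. On $(\R/2T\mathbb Z)\times\T^d$ define
\[
\mathcal Dw=(w,\nabla w,\mu\hd w),\qquad\mathcal T=\mathcal R\,\mathbb P\,(1-\Delta+\mu^2|\partial_t|)^{-1}\mathcal D^* .
\]
Here $\mathbb P$ is the Helmholtz projection on $\T^d$, and $\mathcal R$ is given by Lemma \ref{retr}. Then $\mathcal T\mathcal Dw_n=w_n$. By the Marcinkiewicz theorem, $\mathcal D\mathcal T$ is bounded on every $L^q$, $1<q<\infty$. The bound is independent of $\mu$, because the multiplier condition is invariant under dilations of the time frequency.

Let $E_n=\{e_n\le\lambda^p\}$ and split
\[
\mathcal Dw_n=V_n'+V_n'',\qquad V_n'=(0,\nabla w_n,\mu A_n)\mathbf 1_{E_n}.
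\]
Write $K_q=\lambda(\lambda^{-p}\varpi(\lambda))^{1/q}$. We have $|\nabla w_n|\le\lambda(e_n/\lambda^p)^{1/p}$ and $\mu|A_n|\le\lambda(e_n/\lambda^p)^{1/2}$, while $w_n,B_n\to0$ in $L^{r'}$. Hence
\[
\limsup\|V'_n\|_r\le CK_r,\qquad\limsup\|V_n''\|_{r'}\le CK_{r'} .
\]
Along a subsequence, $V'_n\rightharpoonup V'$ in $L^r$. Since $\mathcal Dw_n\rightharpoonup0$, also $V_n''\rightharpoonup-V'$ in $L^{r'}$. Thus $V'$ satisfies both bounds.

Define $\varphi_n=\mathcal T(V_n'-V')$. Then $\varphi_n\rightharpoonup0$ in $\mathcal Y$ and $w_n-\varphi_n=\mathcal T(V_n''+V')$. It follows that
\[
\limsup\|\mathcal D\varphi_n\|_r\le CK_r,\qquad\limsup\|\mathcal D(w_n-\varphi_n)\|_{r'}\le CK_{r'} .
\]
The right-hand side of \eqref{key} is therefore at most $C\mu^{-2}K_rK_{r'}=C\varpi(\lambda)$. Moreover, the tensor
\[
\nabla\varphi_n-\mathbf 1_{E_n}\nabla w_n=\mathbf 1_{E_n^c}\nabla w_n-\nabla(w_n-\varphi_n)
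\]
is asymptotically bounded by $CK_r$ in $L^r$ and by $CK_{r'}$ in $L^{r'}$. By interpolation, it is asymptotically bounded by $C\varpi(\lambda)^{1/p}$ in $L^p$. Along the subsequence we conclude that
\begin{equation}\label{bite}
\limsup_{n\to\infty}\Big|\int_{Q\cap E_n}\eta^2(S_n+F_n):\nabla(u_n-u)\Big|\le C\big(\varpi(\lambda)+\varpi(\lambda)^{1/p}\big).
\end{equation}

\subsection{Monotonicity method}
Let $\pi_{t,x}$ be the Young measure of $Du_n$. It has barycentre $Du$ and an integrable $p$-th moment. Abbreviate $S(K)=S(x,\vr,\theta,K)$.

The integrands in \eqref{bite} are bounded in $L^{p'}$, and $(\vr_n,\theta_n,F_n)$ converges a.e. For all $\lambda$ outside a countable set, the integrals thus converge to the corresponding integral against the joint Young measure. Let $\lambda\to\infty$. The term containing $F$ drops out by the barycentre property, and we obtain
\[
\int_Q\eta^2\int S(K):(K-Du)\,d\pi_{t,x}(K)=0 .
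\]
The inner integral equals $\int(S(K)-S(Du)):(K-Du)\,d\pi_{t,x}$, which is nonnegative by {\bf S3}. The measure $\pi$ can be fixed before $\eta$ is chosen. Hence the inner integral vanishes a.e., that is,
\begin{equation}\label{prod}
\int S(K):K\,d\pi_{t,x}=\overline S:Du,\qquad\text{where }\overline S=\int S\,d\pi_{t,x}.
\end{equation}
For every symmetric matrix $K_0$ it follows that
\[
(\overline S-S(K_0)):(Du-K_0)=\int(S(K)-S(K_0)):(K-K_0)\,d\pi_{t,x}\ge0 .
\]
Take $K_0=Du\pm sK_1$, divide by $s$, and let $s\downarrow0$. This gives $\overline S=S(Du)$, and $\overline S$ is the weak limit of $S_n$. The lower semicontinuity statement follows from \eqref{prod} and $S_n:Du_n\ge0$. The argument applies to every subsequence, so Proposition \ref{prop} and Theorem \ref{stab} are proved.\hfill$\Box$

\subsection{Existence for the heat-conducting system}
The stress $S+n^{-3}|K|K$ satisfies the assumptions of the existence theorem of \cite{MW} with lower growth exponent $3$. The corresponding $N$-function is
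\[
M(K)=\int_0^{|K|}\big((\nu+s)^{p-2}s+n^{-3}s^2\big)\,ds .
\]
That theorem gives weak solutions $(\vr_n,u_n,\theta_n)$ of \eqref{PP} with force $\vr_nf$ and the prescribed initial data. They satisfy the temperature equation, and they satisfy the kinetic energy balance with equality \cite[Section 4.5]{MW}. With Korn's inequality, this balance gives the bounds required in Proposition \ref{prop}, for $\epsilon_n=1/n$.

Lemma \ref{rel} uses only these bounds. It gives $\|\Delta_ku_n\|_{L^1(I;L^2)}\le C2^{-k/2}$ on compact intervals $I\subset(0,T)$. Since $P_ku_n$ is precompact for fixed $k$, a subsequence of $u_n$ converges a.e. and in $L^2(Q)$. By the compactness theorem for the transport equation \cite[Theorem 2.4]{Li}, $\vr_n\to\vr$ in $C([0,T];L^q)$ for all $q<\infty$. Hence $\vr_nf=\Div F_n$ with $F_n\to F$ in $L^{p'}(Q)$.

The solutions constructed in \cite{MW} satisfy $\theta_n\ge\theta_*$ and
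\[
\|\theta_n\|_{L^\infty L^1}+\|\theta_n^\alpha\|_{L^2W^{1,2}}\le C_\alpha\qquad\text{for }0<\alpha<\tfrac{\beta+1}2 .
\]
The constants depend on the stress only through the $L^1$ bound for the dissipation \cite[Section 4.2]{MW}, so they are independent of $n$. By interpolation and the assumption on $\beta$, the sequences $\theta_n$, $\theta_nu_n$ and $\kappa_0\nabla\theta_n$ are bounded in $L^q(Q)$ for some $q>1$. The div--curl argument of \cite{FMR} and \cite[Section 4.4]{MW} uses only these bounds, the convergence of $\vr_n$, and the $L^1$ bound for the heat source. It gives $\theta_n\to\theta$ a.e. and in $L^1(Q)$, and weak convergence of the heat flux to $\kappa_0(\vr,\theta)\nabla\theta$.

Proposition \ref{prop} now identifies the stress in the momentum equation. Its lower semicontinuity statement gives \eqref{en} and the temperature inequality. The total energy identity holds for each $n$, and it passes to the limit for a.a. $t$ by the strong convergence of $\vr_n$, $u_n$ and $\theta_n$. This proves Corollary \ref{ex}.\hfill$\Box$

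\end{document}
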